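# A short proof of the structure theorem for quasi-Frobenius pairs of finite Morley rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main results of Altınel, Corredor and Deloro on connected quasi-Frobenius pairs of finite Morley rank and odd type. The proof uses no earlier result on Frobenius or quasi-Frobenius groups, no theory of strongly embedded subgroups and no recognition theorem. The identification of $\mathrm{PGL}_2$ is obtained in a form that needs no solubility assumption.

## 1. Introduction

Throughout, $G$ is a connected group of finite Morley rank that has involutions but no infinite elementary abelian $2$-subgroup. The subgroup $C<G$ is proper, definable and connected, and the pair $(C<G)$ is *quasi-Frobenius*. This means that $C$ has finite index in $N=N_G(C)$, and that $C\cap C^g=1$ for all $g\notin N$. A *Borel subgroup* is a maximal connected definable soluble subgroup.

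**Theorem** (Altınel–Corredor–Deloro [ACD, Main results]).

1. *The index $[N:C]$ is $1$ or $2$, and the Prüfer $2$-rank of $G$ is $1$. The group $C$ has a unique involution $i$, and $C=C_G^\circ(i)$.*
2. *If $[N:C]=2$, then $\operatorname{rk}G=3\operatorname{rk}C$.*
3. *Suppose that $C$ is soluble and $G$ is not. Then either $C$ is a Borel subgroup, or $[N:C]=2$ and $(C<G)\simeq(K^\times<\mathrm{PGL}_2(K))$ for an algebraically closed field $K$.*

### Previous work

Deloro and Wiscons [DW, Proposition 1] proved that either $[N:C]=2$, or the index is odd and $N$ is strongly embedded. Zamour [Z] obtained the identification in part 3 when the index is even. The full theorem is due to [ACD], whose proof is the simplest I know of. It adapts Burdges, Cherlin and Jaligot [BCJ] for part 1 and follows Deloro [D1] for part 2. It consists of a key lemma and twenty-five numbered steps, and it imports:

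- the Deloro–Wiscons dichotomy, together with the structure of the Sylow $2$-subgroups;
- three theorems of Zamour, on subgroups, on splitting and on soluble pairs;
- the conjugacy theorem for strongly embedded subgroups;
- Deloro's version of Steinberg's torsion theorem [D2];
- a rank computation from [DJ], and a final identification through a $BN$-pair.

### What is new

The proof below uses none of these imports. Beyond textbook material it needs only two general theorems on tori. They are used once, to put involutions into conjugates of $C$, exactly as in [DW] and [ACD]. There are three simplifications.

- **Even index (§3).** We prove the rank formula first, by a direct count. The same count then gives $[N:C]=2$.
- **Odd index (§4).** The double-coset computations and the key lemma are replaced by one symmetry: if $\sigma$ is conjugate to $\sigma^{-1}$, then the elements conjugating $\sigma$ into a given coset form a translate of those conjugating $\sigma^{-1}$ into it.
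- **Identification (§5).** We work with a single abelian subgroup normalised by $C$, instead of intersections of Borel subgroups. The rank formula then yields the projective line directly. The resulting Proposition 5 implies part 3 and does not assume that $C$ is soluble.

Several ingredients are borrowed, and all of them are proved here. Counting involutions in cosets goes back to Brauer and Bender, and appears for odd index in [ACD]. Lemma 1 and the uniqueness of the involution in §3 follow [DW]. The strategy of intersecting two generic sets in §4 comes from [BCJ] and [ACD]. Step 2 of §5 is an easy case of the key lemma of [ACD]. The last step of §5 is the classical argument for sharply $3$-transitive groups.

**A note on the statement.** Unlike the "Main results" of [ACD], their Theorem 1 is worded so as to assert $[N:C]=2$ also when $C$ is a Borel subgroup. Their proof assumes from the outset that $C$ is not a Borel subgroup. The extra assertion would eliminate the configuration CiBo$_1$ with trivially intersecting centralisers, which they list as an open problem. It is not claimed here.

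## 2. Involutions and cosets

We use definability and additivity of the rank freely; see [BN]. A definable subset of $X$ is *generic* if it has the same rank as $X$. If a connected group acts definably and transitively on $X$, then two generic subsets of $X$ have generic intersection. We write $x^g=g^{-1}xg$.

We need the following facts.

- **(F1)** An injective definable endomorphism of a definable group is surjective, since its image has full rank and degree.
- **(F2)** If an involution normalises a connected definable subgroup $H$ and has finite centraliser in $H$, then it inverts $H$, and so $H$ is abelian [BN, p. 78, Exercise 12].
- **(F3)** Every involution of $G$ lies in a *$2$-torus*, that is, a divisible abelian $2$-subgroup [BC, Theorem 3].
- **(F4)** Every $2$-torus lies in a connected definable subgroup $T$, namely a maximal decent torus, such that $\bigcup_g C_G^\circ(T)^g$ is generic in $G$ [Ch, Lemma 4].

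At the very end we use two more textbook facts. Infinite definable fields are algebraically closed [BN, Theorem 8.1]. The derived subgroup of a connected definable group is connected and definable [BN, §5.4].

Let $I$ be the set of involutions of $G$, and put
$$W=N/C,\qquad n=\operatorname{rk}C,\qquad m=\operatorname{rk}G-n .$$
Elements of $W$ are regarded as subsets of $N$. Since $G$ is infinite and connected and $N^\circ=C\ne G$, we have $N\neq G$ and $n,m>0$.

The following consequence of the definition is used constantly.

> **(TI)** Let $D$ be a conjugate of $C$ and $1\neq x\in D$. If $x^g\in D$, then $g$ normalises $D$. This applies whenever $g$ centralises or inverts $x$. In particular $C_G^\circ(x)\le D$.

**Lemma 1.**

- (a) *The set $\Gamma=\bigcup_g C^g$ is generic in $G$.*
- (b) *Every $2$-torus lies in a conjugate of $C$. Hence every $t\in I$ lies in a unique conjugate of $C$, which we denote by $C_t$.*
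- (c) *If $t\in I$ normalises a connected definable subgroup $H$ with $H\cap C_t=1$, then $t$ inverts $H$.*
- (d) *A connected definable subgroup $H\ne1$ cannot be inverted by all three of $x$, $y$ and $xy$.*

*Proof.* (a) Distinct conjugates of $C$ meet trivially, so $\operatorname{rk}\Gamma=\operatorname{rk}(G/N)+n=\operatorname{rk}G$.

(b) Take $T$ as in (F4). By (a), $T$ centralises a non-trivial element of some conjugate $D$ of $C$. So $T\le D$ by (TI). For involutions, apply (F3).

(c) We have $C_H^\circ(t)\le H\cap C_t=1$, so (F2) applies.

(d) Otherwise $xy$ both centralises and inverts $H$, which is then an infinite elementary abelian $2$-group. ∎

**Lemma 2.**

- (a) *For definable $X\subseteq I\setminus N$, we have $\operatorname{rk}(CX)=n+\operatorname{rk}X$.*
- (b) *The set $I$ is a single conjugacy class, of rank $m$, and $C_G^\circ(t)=C_t$ for all $t\in I$. The set $P=C\cdot(I\setminus N)$ is generic in $G$.*
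- (c) *For each $w\in W$, the set $I_w=\{k\in I\setminus N: k\text{ inverts some element of }w\}$ is generic in $I$.*

*Proof.* (a) If $k,\ell\in I\setminus N$ and $Ck=C\ell$, then $k$ inverts $k\ell\in C$, so $k=\ell$ by (TI). Thus the cosets $Ck$, for $k\in I\setminus N$, are distinct.

(b) Let $t\in I$ and $J=t^G$. Since $C_G^\circ(t)\le C_t$, we have $\operatorname{rk}J\ge m>0$. For $g\notin N$, the group $N\cap N^g$ is finite, because its connected component lies in $C\cap C^g$. So $J\cap N$ and its conjugate $J\cap N^g$ are not generic in $J$. Hence $J\setminus N$ is generic in $J$, and (a) gives
$$\operatorname{rk}G\ \ge\ \operatorname{rk}\big(C\cdot(J\setminus N)\big)\ =\ n+\operatorname{rk}J\ \ge\ \operatorname{rk}G .$$
Therefore $\operatorname{rk}J=m$, $C_G^\circ(t)=C_t$, and $C\cdot(J\setminus N)$ is generic. The generic sets obtained from two classes must meet. By the proof of (a), the two classes then meet, so they coincide.

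(c) The set $w^{-1}P$ is a translate of $P$ and a union of cosets $Cg$. So $P\cap w^{-1}P$ is generic, and equals $CX$ for some $X\subseteq I\setminus N$ of rank $m$. If $k\in X$, then $\sigma k$ is an involution for some $\sigma\in w$, so $k$ inverts $\sigma$. ∎

## 3. Even index

**Proposition 3.** *Suppose that $|W|$ is even. Then $|W|=2$ and $\operatorname{rk}G=3n$. Moreover, $C$ is abelian with a unique involution, and $N\setminus C$ consists of involutions inverting $C$.*

*Proof.* Let $w$ be any element of order $2$ in $W$.

**Step 1: $w$ consists of involutions inverting $C$.** By Lemma 2(c), some $k\in I\setminus N$ inverts some $j\in w$. Then $k$ inverts $j^2\in C$, so $j^2=1$ by (TI). Since $C_j\ne C$, Lemma 1(c) shows that $j$ inverts $C$. Thus $C$ is abelian, and every element of $w=jC$ is an involution inverting $C$.

**Step 2: the rank formula.** Let $j\in w$. Every involution of $C$ commutes with $j$, hence normalises $C_j$, and hence inverts $C_j$ by Lemma 1(c). By Lemma 1(d), the abelian group $C$ has just one involution $i$. In particular $N=C_G(i)$.

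The groups $C_j$, for $j\in w$, are therefore pairwise distinct. Each is inverted by $i$ and does not contain $i$. So
$$L=\bigcup_{j\in w}iC_j$$
is a subset of $I$ of rank $2n$. On the other hand, $I_w\subseteq\bigcup_{j\in w}C_G(j)$, so $m\le2n$. Hence $m=2n$, which means that $\operatorname{rk}G=3n$ and that $L$ is generic in $I$.

**Step 3: $|W|=2$.** Let $v\in W$, and choose $k\in L\cap I_v$. Then $k$ inverts some $x\in v$, and $a=ik$ lies in $C_j$ for some $j\in w$. We have $a^2\ne1$, since $k\notin N=C_G(i)$.

As $i$ centralises $x$, the element $a$ inverts $x$. So $x$ centralises $a^2$, and by (TI) it normalises $C_j$. It follows that
$$x^2=a^{-1}a^x\in C_j .$$
If $x\notin C_j$, then $x^2=1$ by Step 1 applied to $C_j$. If $x\in C_j$, then $i$ both inverts and centralises $x$, and again $x^2=1$.

Thus $W$ has exponent $2$. By Step 1, every element of $N\setminus C$ is an involution inverting $C$. Lemma 1(d) now gives $|W|=2$. ∎

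## 4. Odd index

**Proposition 4.** *If $|W|$ is odd, then $N=C$.*

*Proof.* Suppose that $1\ne w\in W$. Let $S$ be the set of elements of $w$ that are inverted by some involution outside $N$. In Steps 1 and 2, fix $\sigma\in S$ and an involution $\ell\notin N$ inverting it. Since $w$ has odd order, $\sigma^4\ne1$.

**Step 1: $\sigma$ commutes with no involution.** Suppose that $k\in I$ centralises $\sigma$, so that $k\ell$ inverts $\sigma$. Let $A$ be the smallest definable subgroup containing $k\ell$. It is abelian. By minimality, it is inverted by $k$ and by $\ell$, and each of its elements centralises or inverts $\sigma$. So $k\ell$ is not a square in $A$. By (F1), $A$ contains an involution $z$.

Both $k$ and $\ell$ commute with $z$, so they normalise $C_z$. As $|W|$ is odd, they lie in $C_z$. Since $\sigma$ centralises $k$, it also normalises $C_z$. Thus $\ell$ and $\ell^\sigma$ are involutions of $C_z$, and they are central in $C_z$ by Lemma 2(b). Then $\sigma^4=(\ell\,\ell^\sigma)^2=1$, a contradiction.

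**Step 2: $C_G(\sigma)\not\le N$.** Otherwise $C_G^\circ(\sigma)$, which is normalised by $\ell$, lies in $C\cap C^\ell=1$. Then $\sigma^G$ is generic in $G$, so it meets $\Gamma$. Hence $\sigma$ lies in some $C_t=C_G^\circ(t)$ with $t\in I$, contrary to Step 1.

**Step 3: exchanging $\sigma$ and $\sigma^{-1}$.** If $x,y\in w\cap w^g$, then $x^{-1}y\in C\cap C^g$. Therefore
$$|w\cap w^g|\le1\qquad\text{for all }g\notin N.\tag{$*$}$$
For $x\in G$, put
$$Y(x)=\{g\in G: x\in w^g\}.$$
This is a union of cosets $Cg$, and $Y(x^h)=Y(x)h$ for all $h\in G$.

Let $\sigma\in S$. The set $Y(\sigma)$ contains $C_G(\sigma)$, so by Step 2 it contains a coset of $C$ outside $N$. Removing $N$ therefore does not lower its rank. Since $\sigma$ is conjugate to $\sigma^{-1}$, we get
$$\operatorname{rk}\big(Y(\sigma)\setminus N\big)=\operatorname{rk}Y(\sigma)=\operatorname{rk}Y(\sigma^{-1}).$$
Now compare the sets
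$$E^+=\bigcup_{\sigma\in S}\big(Y(\sigma)\setminus N\big),\qquad E^-=\bigcup_{\sigma\in S}Y(\sigma^{-1}).$$
The first union is disjoint, by $(*)$. Partition $S$ into the finitely many definable sets $S_r$ on which $\operatorname{rk}Y(\sigma)=r$. Over $S_r$, the first union has rank exactly $\operatorname{rk}S_r+r$, and the second has rank at most this. Hence $\operatorname{rk}E^+\ge\operatorname{rk}E^-$.

Every $k\in I_w$ inverts some $\sigma\in S$, and then $\sigma^{-1}\in w^k$. So $E^-$ contains $CI_w$, which is generic in $G$ by Lemma 2. Consequently $E^+$ is generic, and it meets $P$. Being a union of cosets $Cg$, it contains an involution $k\notin N$.

This means that $\sigma\in w\cap w^k$ for some $\sigma\in S$. The set $w\cap w^k$ is invariant under conjugation by $k$, and by $(*)$ it equals $\{\sigma\}$. So $k$ centralises $\sigma$, contrary to Step 1. ∎

**Proof of parts 1 and 2 of the Theorem.** Propositions 3 and 4 give $[N:C]\le2$ and part 2. If the index is $2$, then $C$ has a unique involution by Proposition 3.

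If $N=C$, then the involutions of $C$ are conjugate in $G$, hence in $C$ by (TI). They are central in $C$ by Lemma 2(b), so again there is only one.

In both cases $C=C_G^\circ(i)$ by Lemma 2(b). Non-trivial $2$-tori exist by (F3), and by Lemma 1(b) each has just one involution. So the Prüfer $2$-rank is $1$. ∎

## 5. The projective line

We now know that $C$ has a unique involution $i$, and therefore $N=C_G(i)$.

**Proposition 5.** *Suppose that $C$ normalises a connected definable subgroup $U\neq1$ with $U\cap C=1$, and choose such a $U$ of maximal rank. Then $U$ is abelian, and:*

- *if $N=C$, then $G=U\rtimes C$;*
- *if $[N:C]=2$, then $(C<G)\simeq(K^\times<\mathrm{PGL}_2(K))$ for an algebraically closed field $K$.*

*Proof.* By Lemma 1(c), $i$ inverts $U$, so $U$ is abelian. Put $B=U\rtimes C$, a connected definable group.

**Step 1: the structure of $B$.** Suppose that $U$ meets a conjugate $D$ of $C$ non-trivially. By (TI), first $U\le D$, and then $C$ normalises $D$. So $C=D$, which is absurd. Thus $U\cap\Gamma=1$. In particular $U$ has no involutions, and every involution normalising $U$ inverts it.

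If $1\neq c\in C$ centralises $u\in U$, then $u\in N=C_G(i)$, so $u=u^{-1}$ and $u=1$. Thus $C$ acts freely on $U\setminus\{1\}$, and $\operatorname{rk}U\ge n$.

For $1\ne c\in C$, the endomorphism $u\mapsto u^{-1}cuc^{-1}$ of $U$ is therefore injective. By (F1) it is surjective, so $Uc=c^U$. Hence every element of $B\setminus U$ lies in a $U$-conjugate of $C$, and $I\cap B=i^U$.

**Step 2: distinct conjugates of $U$ meet trivially.** Let $1\ne u\in U$. The group $A=C_G^\circ(u)$ contains $U$, is normalised by $i$, and meets $C$ trivially by Step 1. By Lemma 1(c) it is abelian. So $A=C_G^\circ(U)$, which is normalised by $C$. By maximality,
$$C_G^\circ(u)=C_G^\circ(U)=U .$$
Thus a conjugate of $U$ is determined by any one of its non-trivial elements.

**Step 3: $N_G(U)=B$.** Let $M=N_G(U)$. Every element of $i^M$ inverts $U$, so $i^M\subseteq iC_G(U)$. Hence
$$\operatorname{rk}M=\operatorname{rk}i^M+\operatorname{rk}C_M(i)\le\operatorname{rk}U+n,$$
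and $M^\circ=B$. Then $i^M\subseteq I\cap B=i^U$, so $M=(M\cap N)U$.

If there were some $y\in(M\cap N)\setminus C$, then $y$, $i$ and $yi$ would be involutions by Proposition 3. All three would invert $U$, contrary to Lemma 1(d). So $M\cap N=C$ and $M=B$.

**Step 4: the case $N=C$.** Each non-trivial element of $B$ lies in $U$ or in some $C^u$ with $u\in U$. An involution inverting it normalises that subgroup, by Step 2 or (TI), and hence lies in $B$.

As in Lemma 2(a), distinct involutions outside $B$ therefore lie in distinct cosets of $B$. So $\operatorname{rk}(I\setminus B)\le\operatorname{rk}(G/B)<m$. It follows that $I\cap B=i^U$ has rank $m$. Hence $\operatorname{rk}B\ge m+n$, and $G=B$.

**Step 5: the case $[N:C]=2$.** Fix $j\in N\setminus C$. It is an involution inverting the abelian group $C$, and $j\notin B$ by Step 3. Let $G$ act on $\Omega=G/B$, and write $\infty$ for the point $B$.

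For $g\notin B$, we have $U\cap U^g=1$ by Steps 2 and 3, and $B^g\setminus U^g\subseteq\Gamma$ by Step 1. So $U\cap B^g=1$. Thus $U$ acts freely on the non-empty set $\Omega\setminus\{\infty\}$. But the rank formula gives
$$\operatorname{rk}\Omega=2n-\operatorname{rk}U\ \le\ n\ \le\ \operatorname{rk}U .$$
So equality holds throughout. Every $U$-orbit in $\Omega\setminus\{\infty\}$ is then generic in $\Omega$, so there is only one. Likewise every $C$-orbit in $U\setminus\{1\}$ is generic in $U$. Hence $U$ acts regularly on $\Omega\setminus\{\infty\}$, and $C$ acts regularly on $U\setminus\{1\}$.

Write $U$ additively and fix $0\neq e\in U$. Let $K$ be the commutative subring of $\operatorname{End}(U)$ generated by the maps $u\mapsto cuc^{-1}$, for $c\in C$. An element of $K$ that kills $e$ kills its $C$-orbit, and so is zero. Thus $f\mapsto f(e)$ is a bijection $K\to U$, and $K=C\cup\{0\}$. So $K$ is an infinite definable field, hence algebraically closed, and $C=K^\times$.

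Identify $u\in U\simeq K$ with the point $ujB$. Then $\Omega=K\cup\{\infty\}$, and $B$ acts faithfully as the group of all maps $x\mapsto ax+b$ with $a\ne0$. The involution $j$ exchanges $0$ and $\infty$. Since it inverts $C$,
$$j(x)=j(x\cdot1)=x^{-1}j(1)\qquad\text{for all }x\in K^\times .$$
These maps generate $\mathrm{PGL}_2(K)$, and $G=B\cup UjB$ is generated by $B$ and $j$. The kernel of the action lies in $B$, so it is trivial. Therefore $G\simeq\mathrm{PGL}_2(K)$, with $C$ corresponding to the diagonal torus. ∎

**Proof of part 3 of the Theorem.** Suppose that $C$ is soluble but not a Borel subgroup. Then $C<H$ for some connected definable soluble $H$. Let $U$ be the last non-trivial term of the derived series of $H$. It is connected, definable, abelian and normal in $H$.

If $U\cap C\ne1$, then (TI) gives first $U\le C$ and then $H\le N^\circ=C$, a contradiction. So Proposition 5 applies. Its first alternative would make $G$ soluble, so the second holds. ∎

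## References

[ACD] T. Altınel, L. J. Corredor and A. Deloro, *On quasi-Frobenius pairs of finite Morley rank*, arXiv:2305.00830 (2023).

[BC] J. Burdges and G. Cherlin, *Semisimple torsion in groups of finite Morley rank*, J. Math. Log. 9 (2009); arXiv:0801.3953.

[BCJ] J. Burdges, G. Cherlin and E. Jaligot, *Minimal connected simple groups of finite Morley rank with strongly embedded subgroups*, J. Algebra 314 (2007), 581–612.

[BN] A. Borovik and A. Nesin, *Groups of Finite Morley Rank*, Oxford Logic Guides 26, Oxford University Press, 1994.

[Ch] G. Cherlin, *Good tori in groups of finite Morley rank*, J. Group Theory 8 (2005).

[D1] A. Deloro, *Groupes simples connexes minimaux non-algébriques de type impair*, J. Algebra 319 (2008).

[D2] A. Deloro, *Steinberg's torsion theorem in the context of groups of finite Morley rank*, J. Group Theory 12 (2009).

[DJ] A. Deloro and E. Jaligot, *Involutive automorphisms of $N_\circ^\circ$-groups of finite Morley rank*, Pacific J. Math. 285 (2016); arXiv:1504.04593.

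[DW] A. Deloro and J. Wiscons, *The geometry of involutions in ranked groups with a TI-subgroup*, Bull. Lond. Math. Soc. 52 (2020); arXiv:1901.04453.

[Z] S. Zamour, *Quasi groupes de Frobenius dimensionnels*, Model Theory 2 (2023), 69–100.
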